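\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jac}{\operatorname{Jac}}

\title{Plane quartics with a prescribed number of points\\ over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a large prime $p$, every integer in the Weil interval for genus $3$
at distance at least $p^{1/6+\eps}$ from its ends is the number of
rational points of a smooth plane quartic over $\F_p$. We also give two
criteria for an individual non-simple isogeny class of abelian threefolds
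to contain the Jacobian of such a curve. The proofs show that Serre's
obstruction cannot be constant on these classes.
\end{abstract}

\section{Introduction}

In what follows $p$ is a prime, $\F$ is an algebraic closure of $\F_p$, and
$\eps$ is a fixed real number with $0<\eps<1/10$. We always take $p$
sufficiently large in terms of the fixed parameters, on which implied
constants may also depend. We write $\sim$ for isogeny over the ground field.
A \emph{quartic} is a smooth plane curve of degree $4$. For an elliptic curve
$E/\F_p$ with $p+1-t$ points, put $D(E)=4p-t^2$.

Which integers are the number of points of a curve of genus $g$ over $\F_p$?
For $g=1$ Deuring showed that all integers of the Hasse interval occur, and
Auer and Top \cite{AT1} found the orders of the Legendre curves. For $g=2$ the
isogeny classes containing Jacobians are known \cite{HNR}. For $g=3$ a new
difficulty appears, observed by Serre. An indecomposable principally
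polarized abelian threefold is either a Jacobian or the quadratic twist of
one, and twisting changes the sign of the Frobenius trace. Constructions with
abelian varieties therefore control the trace only up to sign, as in the
theorem of Lauter and Serre \cite{LS}. Our main result controls the sign as well.

\begin{theorem}\label{main}
Every integer $N$ with
\[
  |N-p-1|\le 6\sqrt p-p^{1/6+\eps}
\]
is the number of rational points of a quartic over $\F_p$.
\end{theorem}

The method applies to one isogeny class at a time, with no averaging over
classes or primes. The next statement covers, in particular, any three
Legendre curves whose orders are not too close to the ends of the Hasse interval.

\begin{theorem}\label{three}
Let $E_1,E_2,E_3$ be elliptic curves over $\F_p$ of even order, at least one
of the orders being divisible by $4$. If $D(E_i)\ge p^{2/3+\eps}$ for all $i$,
then $E_1\times E_2\times E_3$ is isogenous to the Jacobian of a quartic.
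\end{theorem}

For an elliptic curve times a simple surface, the evident necessary condition
for the existence of a bielliptic quartic turns out to be sufficient.

\begin{theorem}\label{simple}
Let $E/\F_p$ be an elliptic curve with $D(E)\ge p^{1-\eps/200}$, and let
$A/\F_p$ be a simple ordinary abelian surface whose Frobenius field has
discriminant at least $p^\eps$. Then \textup{(a)} and \textup{(b)} are equivalent.
\begin{enumerate}
\item[(a)] There is a quartic $C/\F_p$ with an involution $\iota$ such that
$\Jac(C/\iota)\sim E$ and $\Jac(C)\sim E\times A$.
\item[(b)] Some $A'\sim A$ has a polarization whose kernel is isomorphic to
$E'[2]$ for some $E'\sim E$.
\end{enumerate}
\end{theorem}

In each case Serre's obstruction is a Legendre symbol $\bigl(\frac{f(v)}p\bigr)$,
where $v$ and the cubic form $f$ run independently through sets parametrized
by isogeny classes. These sets can be too small for the classical estimates of
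character sums. We treat them in Section~2, starting from the recent work of
Cochrane \cite{Co}. Section~3 contains the proof of Theorem~\ref{three}, and
Section~4 those of Theorems~\ref{main} and~\ref{simple}.

The problem behind \cite{AT1} is to find the maximal number $N_q(3)$ of points
on a curve of genus $3$ over $\F_q$; see \cite{AT2} for characteristic $3$ and
\cite{Ri2} for a survey. Equidistribution gives
$N_q(3)=q+(6+o(1))\sqrt q$ \cite{BHLR}, but does not say which integers occur.
Theorem~\ref{main} leaves only $O(p^{1/6+\eps})$ integers undecided. It does
not determine $N_p(3)$, nor does it place $N_p(3)$ within a constant of the
Weil bound. The last section says what our method lacks for this.

\section{Polynomials with many square values}

For a finite set $B\subset\F_p[T]$ of polynomials of degree at most $3$, let
$H_n(B)$ be the space of functions $B\to\F$ given by polynomials of total
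degree at most $n$ in the four coefficients. Put $h_n(B)=\dim H_n(B)$.

\begin{proposition}\label{key}
Let $S\subseteq\F_p$, and let $B$ be non-empty. Assume that
\begin{enumerate}
\item[(a)] $f(a)$ is a square in $\F_p$, possibly $0$, for all $f\in B$ and $a\in S$;
\item[(b)] each $f\in B$ has a simple root $\theta_f\in\F$ that is not a root
of any other member of $B$.
\end{enumerate}
If $n$ is an integer with $p^\eps\le n\le\sqrt p$ and
$h_n(B)\le\min\{p^{-\eps}|B|,\frac12\sqrt p\}$, then $|S|^2n<p^{1+\eps}$.
\end{proposition}

For polynomials $T+b$, Hanson and Petridis \cite{HP} used Stepanov's method
to bound $|S||B|$, and Cochrane \cite{Co} obtained
$\min\{|S|,|B|\}=O(p^{2/5})$. We shall bound the dimension of one space of
polynomials from both sides. The upper bound is Cochrane's idea: he multiplies
two Taylor expansions and uses their differential equation to save linear
conditions. We need many factors instead of two, and the lower bound, which is
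proved by induction on the number of factors, makes this possible.

Fix the parameters
\[
 k=\lceil1/\eps\rceil,\quad M=\lceil\log p\rceil,\quad
 \nu_0=\lceil\sqrt p\,\rceil,\quad
 \mu=\Bigl\lfloor\Bigl(\frac p{M\nu_0}\Bigr)^{1/k}\Bigr\rfloor,\quad
 \nu_j=\mu^j\nu_0,\quad \beta=2M\mu .
\]
Then $\mu\to\infty$ and $\beta=o(p^\eps)$, while $(1-o(1))p\le M\nu_k\le p$.

\begin{lemma}\label{prepare}
Under the hypotheses of Proposition~\ref{key} there are disjoint subsets
$B_1,\dots,B_k$ of $B$ and positive integers $n_1,\dots,n_k$ such that the
spaces $P_j=H_{n_j}(B_j)$ have the following properties.
\begin{enumerate}
\item[(a)] $1\le\dim P_j\le\frac12\sqrt p$, and $B_j$ is a disjoint union of
$\beta$ sets of size $\dim P_j$, to each of which $P_j$ restricts injectively.
\item[(b)] $h_{n_j-1}(B_j)\ge(1-n^{-1}\log p)\dim P_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $B$ into $k$ parts with at least $\beta h_n(B)$ elements each. In the
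$j$-th part choose a minimal non-empty $X$ with $|X|\ge\beta h_n(X)$. By
minimality,
\[
 |X\setminus Y|\ge\beta\,(h_n(X)-h_n(Y))\qquad\text{for all }Y\subseteq X .
\]
Now $h_n$ is the rank function of a linear matroid on $X$, and by Edmonds'
theorem \cite{Ed} this inequality means that the matroid has $\beta$ disjoint
bases. Since $h_0(X)=1$ and $h_n(X)\le p$, there is an $n_j\le n$ with
$h_{n_j-1}(X)\ge p^{-1/n}h_{n_j}(X)$. Each of the $\beta$ bases contains a set
of size $h_{n_j}(X)$ to which $H_{n_j}(X)$ restricts injectively. Let $B_j$ be
the union of these sets.
\end{proof}

The next lemma is the Wronskian argument of Guruswami and Kopparty \cite{GK},
which is also used in \cite{Co}.

\begin{lemma}\label{wronski}
Let $\nu\ge\sqrt p$ and $\ell=\beta\nu/2\le p$ be integers. Suppose that
$c\in\F[T]\otimes P_j$ has degree less than $\ell$, and that $c(f)\in\F[T]$
vanishes to order at least $\nu$ at $\theta_f$ for each $f\in B_j$. Then $c=0$.
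\end{lemma}

\begin{proof}
Let the polynomials $c(f)$ span a space of dimension $b>0$, so
$b\le\dim P_j\le\nu/2$. This space has a basis with distinct degrees, all
less than $p$. Hence its Wronskian is non-zero, of degree less than $b\ell$.
Each of the $\beta$ sets in Lemma~\ref{prepare}(a) contains at least $b$
elements $f$ with $c(f)\ne0$. For such an $f$ the Wronskian vanishes at
$\theta_f$ to order at least $\nu-b\ge\nu/2$. This gives $b\ell$ zeros, a
contradiction.
\end{proof}

Let $D$ be any integer with $(p-1)/2\le D\le3p/5$, and write $\partial$ for
differentiation.

\begin{lemma}\label{local}
Let $\Lambda=\sum_{r<R}c_r\partial^r$ with $c_r\in\F[\tau]$, where $R\le D$,
and let $1\le\nu<p/5$. If $\Lambda(\tau^{D+i})$ is divisible by
$\tau^{D-R+1+4\nu}$ for $0\le i\le2\nu$, then $\tau^\nu\mid c_r$ for all
$r\ge R-\nu$.
\end{lemma}

\begin{proof}
Give $\tau^l\partial^r$ the weight $r-l$. If the conclusion fails, the largest
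weight $w$ occurring in $\Lambda$ is at least $R-2\nu$. Put $w'=\max\{w,0\}$
and $(x)_r=x(x-1)\cdots(x-r+1)$. The coefficient of $\tau^{D+i-w}$ in
$\Lambda(\tau^{D+i})$ is $I(D+i)$, where $I$ is a non-zero linear combination
of the $(x)_r$ with $w'\le r<R$. Thus $I=(x)_{w'}I_0$ with $\deg I_0<2\nu$.
For $0\le i\le2\nu$ the hypothesis gives $I(D+i)=0$, while $(D+i)_{w'}\ne0$
because $w'\le D+i<p$. So $I_0$ has too many roots.
\end{proof}

For $0\le j\le k$, regard $Q_j=P_1\otimes\dots\otimes P_j$ as a space of
functions on $B_1\times\dots\times B_j$, and put $\rho_j=\dim Q_j$. A point
$\ff=(f_1,\dots,f_j)$ of this product gives an evaluation map
$\mathrm{ev}_\ff\in Q_j^*$ and a polynomial $\Pi_\ff=f_1\cdots f_j$. Let
$U_j\subset\F[T]\otimes Q_j^*$ be the $\F$-span of the \emph{generators}
\[
 T^i\,\Pi_\ff^{\,D}\otimes\mathrm{ev}_\ff\qquad(0\le i<4\nu_0).
\]
Let $r_j(m)$ be the dimension of the $\F(T)$-span of the jets
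$(u,\partial u,\dots,\partial^{m-1}u)$ with $u\in U_j$. Clearly
$r_j(m)\le\min\{m\rho_j,\dim U_j\}$. We shall use twice that
\begin{equation}\label{jets}
 \parbox{0.8\textwidth}{for $4\nu_0\le m\le D$, the jet of a generator is
 $\Pi_\ff^{D-m}$ times a vector of polynomials of degree at most $4km$.}
\end{equation}

\begin{lemma}\label{lower}
We have $r_j(4\nu_j)=(1-o(1))\,4\nu_j\rho_j$ for $0\le j\le k$. In particular
$\dim U_k\ge\rho_k\,p/\log p$.
\end{lemma}

\begin{proof}
For $j=0$ this is the non-vanishing of the Wronskian of
$1,T,\dots,T^{4\nu_0-1}$. Assume the assertion for $j-1$, and put
$\nu=\nu_{j-1}$.

We first pass from the generic point to the points $\theta_f$. For $f\in B_j$,
let $s_f$ be the dimension of the image of $U_{j-1}$ modulo
$(T-\theta_f)^{4\nu}$, and let $\kappa_f=4\nu\rho_{j-1}-s_f$ be its
codimension. Put $m'=4\nu-\lceil\nu/M\rceil$ and $r=r_{j-1}(m')$, so that
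$r=(1-o(1))4\nu\rho_{j-1}$. Choose $r$ generators of $U_{j-1}$ and a non-zero
$r\times r$ minor of their jets of length $m'$. By \eqref{jets} with $m=4\nu$,
this minor is a polynomial of degree at most $16k\nu r$ times a product of
members of $B_1\cup\dots\cup B_{j-1}$. The latter product does not vanish at
$\theta_f$. The span of the chosen generators has a subspace of dimension at
least $r-s_f$ whose elements are divisible by $(T-\theta_f)^{4\nu}$. So the
minor vanishes at $\theta_f$ to order at least $(r-s_f)\nu/M$. It follows that
$\sum_f(r-s_f)\le16kMr$. As $|B_j|=\beta\dim P_j\ge2M\mu$, we obtain
\begin{equation}\label{kappa}
 \sum_{f\in B_j}\kappa_f\le|B_j|(4\nu\rho_{j-1}-r)+16kMr=o(\beta\nu\rho_j).
\end{equation}

Now put $m=4\nu_j=4\mu\nu$ and $\ell=\beta\nu/2=M\nu_j\le p$. For $R\le m$, let
$N_R$ be the $\F$-space of operators
\[
 \Lambda=\sum_{i<R}c_i\partial^i,\qquad c_i\in\F[T]\otimes Q_j,\quad\deg c_i<\ell,
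\]
that annihilate $U_j$ under the pairing of $Q_j$ with $Q_j^*$. Take $R$ among
$\nu,2\nu,\dots,m$, and let $\Lambda\in N_R$ and $f\in B_j$. Evaluating the last
tensor factor at $f$ gives an operator $\Lambda_f$ with coefficients in
$\F[T]\otimes Q_{j-1}$. Put $\tau=T-\theta_f$. For
$u\in\F[[\tau]]\otimes Q_{j-1}^*$, the series $\Lambda_f(f^Du)$ is divisible by
$\tau^{D-R+1}$. Its coefficients at $\tau^{D-R+1},\dots,\tau^{D-R+4\nu}$ are
$4\nu$ linear forms in $u\bmod\tau^{4\nu}$. They vanish on $U_{j-1}$, so each of
them lies in a fixed space of dimension $\kappa_f$. Collecting these forms for
all $f$ defines a linear map from $N_R$ to a space of dimension
$4\nu\sum_f\kappa_f$.

Let $\Lambda$ lie in the kernel of this map. Since $f/\tau$ is a unit in
$\F[[\tau]]$, Lemma~\ref{local} applies to every coordinate of $\Lambda_f$ in a
basis of $Q_{j-1}$. Hence, for $i\ge R-\nu$, every coordinate of $c_i$ satisfies
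the hypothesis of Lemma~\ref{wronski}, and so $c_i=0$. The kernel is therefore
contained in $N_{R-\nu}$. Summing over $R$ and using \eqref{kappa}, we find
\[
 \dim N_m\le4m\sum_f\kappa_f=o(m\ell\rho_j).
\]

On the other hand, an operator of order less than $m$ annihilates $U_j$ as soon
as it annihilates $r_j(m)$ generators with independent jets. By \eqref{jets},
each of these imposes at most $\ell+4km$ linear conditions over $\F$. So
\[
 \dim N_m\ge m\ell\rho_j-r_j(m)(\ell+4km).
\]
Since $m=o(\ell)$, the two bounds give $r_j(m)\ge(1-o(1))m\rho_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose the conclusion fails. Shrinking $S$, we may assume that
$|S|=\lceil(p^{1+\eps}/n)^{1/2}\rceil$, so $p^{1/4}\le|S|\le\nu_0$. Put
\[
 d=(p-1)/2,\qquad J=\lceil4kp/|S|\rceil,\qquad D=d+J .
\]
Then $n\le\sqrt p\le J=O(p^{3/4})$, so this $D$ is allowed above.

For $\Pi=\Pi_\ff$ with $\ff\in B_1\times\dots\times B_k$, and for $0\le r<J$, let
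\[
 y_r(\ff)=\Pi^D\,\partial^r(\Pi^{-d})/r! .
\]
This is a polynomial of degree at most $3kJ$, divisible by $\Pi^{J-r}$. For
$a\in S$ we have
\begin{equation}\label{taylor}
 \Pi^D\equiv\sum_{r<J}(a-T)^r\,y_r(\ff)\pmod{(T-a)^J}.
\end{equation}
Indeed, if $\Pi(a)\ne0$, then $\Pi(a)^{-d}=1$ and \eqref{taylor} is Taylor's
formula for $\Pi^{-d}$. If $\Pi(a)=0$, both sides are congruent to $0$.

Let $W$ be the $\F(T)$-span of the functions $\ff\mapsto g(\ff)y_r(\ff)$ with
$g\in Q_k$ and $r<J$. Differentiate the identity
$\Pi\,\partial(\Pi^{-d})=-d\,(\partial\Pi)\,\Pi^{-d}$ a further $r-1$ times. For
$r\ge1$ this shows that $\Pi y_r$ is a linear combination, with constant
coefficients, of the $(\partial^{r-s}\Pi)y_s$ with $s<r$. Put
$Q'=\bigotimes_jH_{n_j-1}(B_j)$. The polynomial $\Pi$ and its derivatives are
linear in the coefficients of each $f_j$, so they multiply $Q'$ into
$\F(T)\otimes Q_k$. Multiplication by $\Pi$ is injective, and
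$\Pi Q'y_r$ lies in the span of the $Q_ky_s$ with $s<r$. Each $r\ge1$ therefore
adds at most $\rho_k-\dim Q'$ to the dimension of $W$. By
Lemma~\ref{prepare}(b),
\[
 \dim W\le\rho_k\,(1+kJn^{-1}\log p).
\]

Every element of $U_k$ has the form
$u=\sum_\ff c_\ff\Pi_\ff^D\otimes\mathrm{ev}_\ff$ with $\deg c_\ff<4\nu_0$.
Impose the equations
\[
 \sum_\ff c_\ff\,g(\ff)\,y_r(\ff)=0\qquad(g\in Q_k,\ r<J).
\]
It is enough to impose $\dim W$ of them, which gives at most
$(4\nu_0+3kJ)\dim W$ linear conditions over $\F$. If they hold, then by
\eqref{taylor} the vector $u$ vanishes to order $J$ at every point of $S$. Since
$\deg u<4\nu_0+3kD<J|S|$, this forces $u=0$. Consequently
\[
 \dim U_k\le(4\nu_0+3kJ)\dim W\ll\rho_kJ^2n^{-1}\log p\ll\rho_k\,p^{1-\eps}\log p,
\]
contrary to Lemma~\ref{lower}.
\end{proof}

We shall apply the proposition in the following form.

\begin{corollary}\label{signs}
Let $\Sigma$ be a set of pairwise non-proportional non-zero vectors in $\F_p^2$.
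Let $\Phi$ be a set of pairwise non-proportional binary cubic forms over $\F_p$,
each with three distinct zeros in $\PP^1(\F)$. Fix $c\ge1$ and
$0<\delta\le1/20$, and assume one of the following.
\begin{enumerate}
\item[(a)] $|\Sigma|,|\Phi|\ge p^{1/3+\eps}$, and the classes of the forms lie on
a curve of degree at most $c$ in $\PP^3_\F$, possibly reducible.
\item[(b)] $|\Sigma|\ge p^{1/2-\delta}$ and $|\Phi|\ge p^{20\delta}$.
\end{enumerate}
Then the values $f(v)$ with $f\in\Phi$ and $v\in\Sigma$ include a non-zero square
and a non-square.
\end{corollary}

\begin{proof}
Suppose one kind of value is missing. Scale all but at most one of the vectors
to the shape $(a,1)$, and scale each form so that its first non-zero coefficient
is $1$. Pass to a fixed proportion of $\Sigma$ and of $\Phi$ on which the
quadratic characters of the scaling factors, and the position of that
coefficient, are constant. After multiplying all forms by one constant, we have
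sets $S$ and $B$ satisfying hypothesis (a) of Proposition~\ref{key}. It remains to
arrange its hypothesis (b) and to choose $n$.

In case (a) we may assume that the curve is irreducible. At most two points of
$\PP^1$ are zeros of all forms on the curve, and any other point is a zero of at
most $c$ of them. Choose for each $f$ a zero $\theta_f$ of the second kind, and
discard the at most $c$ forms with $\theta_f=\infty$. Join $f$ to $f'\neq f$ when
$f'(\theta_f)=0$. This graph has average degree at most $2c-2$, so it has an
independent set of size at least $|B|/2c$, which we take as the new $B$. On the
curve, $h_n(B)\le c(n+1)$. Proposition~\ref{key}, with $n=\lfloor p^{1/3}\rfloor$
and with $\eps/2$ in place of $\eps$, gives a contradiction.

In case (b) we use the sunflower lemma \cite{ER}: among more than $6(s-1)^3$ sets
of size $3$, there are $s$ whose pairwise intersections all coincide. Applied to
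the sets of zeros, it leaves $\gg p^{20\delta/3}$ forms, each with a finite zero
not shared by the others. Here $h_n(B)\le(n+1)^3$, as one coefficient is
constant. Proposition~\ref{key}, with $n=\lfloor p^{2.1\delta}\rfloor$ and with
$\delta/20$ in place of $\eps$, again gives a contradiction.
\end{proof}

\section{Products of three elliptic curves}

Let $E/\F_p$ be an elliptic curve with Frobenius $\pi$. For each order
$\mathcal O\supseteq\Z[\pi]$ in $\Q(\pi)$, the number of curves isogenous to $E$
whose ring of $\F_p$-endomorphisms is $\mathcal O$ equals the class number of
$\mathcal O$ \cite{Wa,Sch}. By Siegel's theorem,
\begin{equation}\label{siegel}
 \text{these curves have at least }
 |\operatorname{disc}\mathcal O|^{1/2-o(1)}\text{ distinct $j$-invariants.}
\end{equation}
Their $2$-torsion is rational exactly when $(\pi-1)/2\in\mathcal O$.

The following description of the obstruction for Ciani quartics goes back to
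\cite{HLP}; see also \cite{LR}. We include the short verification.

\begin{lemma}\label{ciani}
Let $c_1,c_2,c_3\in\F_p^*$ and $d_1,d_2,d_3\in\F_p$, and put
$b_i=c_1c_2c_3/c_i$. Suppose that $d_i^2\ne b_i$ for all $i$ and that
\[
 G(d_1,d_2,d_3)=c_1c_2c_3+2d_1d_2d_3-c_1d_1^2-c_2d_2^2-c_3d_3^2
\]
is a non-zero square. Then the product of the three curves
$Y^2=X(X^2+2d_iX+b_i)$ is isogenous to the Jacobian of a quartic.
\end{lemma}

\begin{proof}
The number $G$ is the determinant of
\[
 \Gamma=\begin{pmatrix}c_1&d_3&d_2\\ d_3&c_2&d_1\\ d_2&d_1&c_3\end{pmatrix}.
\]
Let $Q$ be the quadratic form with matrix $\sqrt G\,\Gamma^{-1}$, whose adjugate is
$\Gamma$. The conic $Q=0$ is smooth, misses the three coordinate points and is
tangent to no coordinate line. So $Q(x^2,y^2,z^2)=0$ defines a quartic $C$. The
quotient of $C$ by all sign changes is the conic, hence $\Jac(C)$ is isogenous
to the product of the Jacobians of the three intermediate quotients. The quotient
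by $x\mapsto-x$ is $w^2=-c_3y^4+2d_1y^2-c_2$. It maps onto the first curve of the
statement by $(X,Y)=(-c_3y^2,c_3yw)$. The other two quotients are treated in the
same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Say $4$ divides the order of $E_1$. A curve isogenous to $E_i$ with endomorphism
ring $\Z[\pi]$ has exactly one rational point of order $2$. It thus has an
equation $Y^2=X(X^2+2dX+b)$ with $d^2-b$ a non-square. For $i=1$ the point
$(0,0)$ is twice a rational point, so $b$ is a square, whereas the $2$-isogenous
curve $Y^2=X(X^2-4dX+4(d^2-b))$ has a non-square in the place of $b$. Both square
classes of $b$ are therefore available in the class of $E_1$.

The pairs $(d,b)$ and $(u^2d,u^4b)$ give isomorphic curves. By \eqref{siegel} we
can hence find $b_1,b_2,b_3\in\F_p^*$, with $b_1b_2b_3=r^2$ for some $r\in\F_p$,
such that each of the sets
\[
 S_i=\{d\in\F_p:\ Y^2=X(X^2+2dX+b_i)\text{ is isogenous to }E_i\}
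\]
has at least $p^{1/3+\eps/3}$ elements. Put $c_i=r/b_i$ and fix $d_3\in S_3$. For
$d_2\in S_2$, the polynomial $G(T,d_2,d_3)$ has leading coefficient $-c_1$ and
discriminant $4(d_2^2-b_2)(d_3^2-b_3)\ne0$. View it as a cubic form with a zero at
infinity. These forms lie on a curve of degree at most $2$, and at most two values
of $d_2$ give proportional forms. By Corollary~\ref{signs}(a) with $\eps/4$ in
place of $\eps$, some $G(d_1,d_2,d_3)$ with $d_i\in S_i$ is a non-zero square. Now
apply Lemma~\ref{ciani}.
\end{proof}

\section{Gluing an elliptic curve to an abelian surface}

The quartics of Section~3 have an even number of points. To go further we use
Serre's criterion, proved in \cite{LRZ} in characteristic $0$; see \cite{Ri1,Ri2}
for odd characteristic. There is a Siegel modular form $\chi_{18}$ of degree $3$
and weight $18$ over $\Z$, which over $\C$ is a constant times the product of the
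$36$ even theta constants, with the following properties. Let $X$ be a principally
polarized abelian threefold over a perfect field of characteristic $\ne2$, and let
$\omega$ be a non-zero invariant $3$-form on $X$.
\begin{itemize}
\item $\chi_{18}(X,\omega)=0$ if and only if $X$ is geometrically a polarized
product or a hyperelliptic Jacobian.
\item $\chi_{18}(X,\omega)$ is a non-zero square if and only if $X$ is the Jacobian
of a quartic over the ground field.
\end{itemize}

We work in characteristic $\ne2,3$. A \emph{marked surface} is an abelian surface
$A$ with a polarization $\psi$ of degree $4$ and an ordering $a_1,a_2,a_3$ of the
non-zero geometric points of $\ker\psi$. Fix a non-zero invariant $2$-form $\eta$
on $A$. Let $V$ be the plane $e_1+e_2+e_3=0$, and put
$\Delta(e)=\prod_{i<j}(e_i-e_j)$. For $e\in V$ with $\Delta(e)\ne0$, let
\[
 E_e:\ y^2=(x-e_1)(x-e_2)(x-e_3),\qquad
 X_e=(E_e\times A)/\langle((e_i,0),a_i):i=1,2,3\rangle .
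\]
The subgroup is maximal isotropic for the product of $\psi$ with twice the
principal polarization of $E_e$. Hence $X_e$ is principally polarized. It contains
$E_e$ and $A$, and $(1,-1)$ induces an automorphism of it. Put
$\chi_A(e)=\chi_{18}(X_e,\frac{dx}y\wedge\eta)$.

Let $\mathcal M$ be the moduli scheme of marked surfaces with a level $4$
structure. It is smooth and of finite type over $\Z[1/6]$.

\begin{lemma}\label{cubic}
We have $\chi_A=\Delta^2f_A$ for a cubic form $f_A$ on $V$, whose coefficients are
sections of a line bundle on $\mathcal M$. If $f_A=0$, then $A$ contains, over the
algebraic closure, an elliptic curve on which $\psi$ induces a principal
polarization.
\end{lemma}

\begin{proof}
The construction is algebraic in $(A,e)$, and $\chi_A$ is homogeneous of degree $9$
with poles at most along $\Delta=0$. Since $\mathcal M$ is smooth over $\Z[1/6]$, it
suffices to prove divisibility by $\Delta^2$ over $\C$.

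Write $E_e=\C/(\Z+\Z z)$ and let $z\to i\infty$. Then $e$ tends to a non-zero point
of one of the three lines $\Delta=0$, and $|\Delta(e)|\asymp|\exp(\pi iz)|$. Each
line is reached by ordering the $e_i$ suitably. The period $1$ of $E_e$ is
primitive in the lattice of $X_e$; take it as the first vector of a symplectic
basis. Since the polarization has degree $2$ as a divisor class on $E_e$, the
period matrix of $X_e$ is $Z_0+\operatorname{diag}(z/2,0,0)$ with $Z_0$ constant.
Sixteen of the even theta characteristics have a non-zero first entry, and each of
their theta constants is $O(|\exp(\pi iz/8)|)$. The other twenty are bounded. So
$\chi_A(e)=O(|\Delta(e)|^2)$, as required.

Suppose $f_A=0$, and extend the ground field to an uncountable algebraically
closed one. Uncountably many $E_e$ satisfy $\operatorname{Hom}(E_e,A)=0$. If $X_e$
is the Jacobian of a hyperelliptic curve, then $(-1,1)$ comes from an involution
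of that curve. The curve is then an \'etale double cover of a genus $2$ curve whose
Jacobian is $2$-isogenous to $A$. This leaves only countably many possibilities.
Hence, for one of our $e$, the threefold $X_e$ is a polarized product
$X'\times X''$. We may assume $E_e\subseteq X'$ and $X''\subseteq A$. The
polarization of $E_e$ is not principal, so $X'$ is a surface, and $X''$ is the
required elliptic curve.
\end{proof}

Next we show that $f_A$ nearly determines $A$. The underlying geometry is Barth's
pencil of genus $3$ curves on a surface with a polarization of type $(1,2)$
\cite{Ba}.

\begin{proposition}\label{finite}
There is a constant $c$ with the following property for large $p$. If $A/\F$ is a
marked surface with $f_A\ne0$, then $f_A$ has three distinct zeros, and at most $c$
marked surfaces $A'$ have $f_{A'}\in\F^*f_A$.
\end{proposition}

\begin{proof}
We first work over $\C$, and put $f=f_A$. Let $e=e(s)$ parametrize an affine line
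in $V$ not passing through $0$, and put $e'=f(e)e$. Then
$\chi_A(e')=\Delta(e')^2f(e)^4$ is a non-zero square in $\C(s)$. So $X_{e'}$ is the
Jacobian of a quartic $C/\C(s)$. By Torelli's theorem, one of $\pm(1,-1)$ comes from
an involution $\iota$ of $C$. An involution of a quartic has a quotient of genus
$1$, so $\iota$ induces $(1,-1)$.

The map $P\mapsto P-\iota P$ gives a morphism $\mathcal C\to A$ from a smooth
projective surface with generic fibre $C$. Its image generates $A$. If the image
were a curve, it would have geometric genus at least $2$. Then $C$ would be an
\'etale cover of a constant curve, which is impossible since $j(E_{e'})$ is not
constant. So the morphism is dominant.

Write $T(\cdot)$ for the transcendental part of the rational Hodge structure $H^2$
of a surface. As $-1$ acts trivially on $H^2(A)$, we get an embedding of $T(A)$ in
$T(\mathcal C/\iota)$. The surface $\mathcal C/\iota$ has a genus $1$ fibration
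whose Jacobian is isogenous to the elliptic surface
\[
 Y_f:\quad y^2=\prod_{i=1}^3\bigl(x-f(e(s))\,e_i(s)\bigr).
\]
By the Leray spectral sequence, $T(\mathcal C/\iota)\cong T(Y_f)$. If $f$ had a
repeated factor, $Y_f$ would be rational and $T(Y_f)$ would vanish. So $f$ has
distinct zeros, and $Y_f$ is a K3 surface depending only on $\C^*f$. By
semisimplicity there is a surjection $H^2(Y_f,\Q)\to T(A)$ of Hodge structures.
After a choice of basis of $H^1(A,\Z)$, the line $H^{2,0}(A)$ is thus the image of
$H^{2,0}(Y_f)$ under one of the countably many linear maps
$H^2(Y_f,\Q)\to\bigwedge^2\Q^4$. This line determines $H^{1,0}(A)$, and hence $A$.
An abelian surface has only countably many polarizations.

Let $\mathcal M^\circ\subseteq\mathcal M$ be the open set where $f_A\ne0$. We have
shown that the morphism $\mathcal M^\circ\to\PP^3$, $A\mapsto[f_A]$, has countable,
hence finite, fibres over $\C$, and that its image over $\C$ avoids the
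discriminant. The closed subset of $\mathcal M^\circ$ where one of these properties
fails therefore lies over finitely many primes. Away from these primes the
morphism is quasi-finite and of finite type, so its geometric fibres have bounded
size.
\end{proof}

Now let $A$, $\psi$ and $\eta$ be defined over $\F_p$, with Frobenius sending $a_i$
to $a_{\sigma(i)}$. The set
\[
 V_\sigma=\{e\in V(\F):e_i^p=e_{\sigma(i)}\text{ for all }i\}
\]
is a two-dimensional $\F_p$-form of $V$. For $e\in V_\sigma$ with $\Delta(e)\ne0$,
both $E_e$ and $X_e$ are defined over $\F_p$. So $f_A$ is a cubic form over $\F_p$
on $V_\sigma$. The element $\Delta(e)^2\in\F_p$ is a square precisely when $\sigma$
is even. Serre's criterion becomes
\begin{equation}\label{criterion}
 X_e\text{ is the Jacobian of a quartic over }\F_p
 \iff\Bigl(\frac{f_A(e)}p\Bigr)=\operatorname{sgn}\sigma .
\end{equation}
Every elliptic curve over $\F_p$ whose $2$-torsion is isomorphic to $\ker\psi$ is
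some $E_e$ with $e\in V_\sigma$, and curves with different $j$-invariants give
non-proportional vectors $e$.

For Theorem~\ref{main} we need a curve of marked surfaces on which Frobenius may
act on $\ker\psi$ in any way. Given an isogeny $\varphi\colon E\to E'$ of degree $7$,
put
\[
 A_\varphi=E\times E',\qquad
 \psi=\begin{pmatrix}3&\hat\varphi\\ \varphi&3\end{pmatrix}.
\]
This is a polarization of degree $(9-7)^2=4$. Its kernel is
$\{(P,\varphi P):P\in E[2]\}\cong E[2]$.

\begin{lemma}\label{seven}
There is a constant $c$ with the following property for large $p$. Up to
isomorphism, at most $c$ isogenies $\varphi$ of degree $7$ over $\F$ have
$f_{A_\varphi}=0$. For the others, with any marking, the points $[f_{A_\varphi}]$ lie
on a curve of degree at most $c$, and each point arises at most $c$ times.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the modular curve over $\Z[1/42]$ that classifies $\varphi$
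together with a level $4$ structure on $E$. The morphism $\mathcal Y\to\mathcal M$
is non-constant on each component of $\mathcal Y_\C$.

Suppose $E/\C$ has no complex multiplication. The elliptic curves in $A_\varphi$ are
the images of the maps $(a,b\varphi)\colon E\to A_\varphi$ with $\gcd(a,b)=1$. The
pull-back of $\psi$ under such a map is $q(a,b)$ times the principal polarization,
where
\[
 q(a,b)=3a^2+14ab+21b^2=3(a+2b)^2+2(a+2b)b+5b^2\ge3 .
\]
The map is injective unless $a=7a'$. In that case it has degree $7$, and
$q(a,b)/7=q(b,a')\ge3$. So $f_{A_\varphi}\ne0$ by Lemma~\ref{cubic}.

By the proof of Proposition~\ref{finite}, the rule $\varphi\mapsto[f_{A_\varphi}]$ is
therefore defined outside a finite subset of $\mathcal Y_\Q$ and has finite fibres.
It is a fixed rational map from $\mathcal Y$ to $\PP^3$, and the assertions follow by
reduction modulo large primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
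Put $t=p+1-N$. Choose $t_2$ with
\[
 t_2\equiv t\pmod 2,\qquad t_2\equiv p+1\pmod 7,\qquad|t_2-t/3|\le7,
\]
and let $t_1=t-2t_2$. Then $t_1\equiv t_2\pmod2$ and $|t_1-t/3|\le14$. Hence
$4p-t_i^2\gg p^{2/3+\eps}$ for $i=1,2$. Let $\mathcal E_i$ be the set of elliptic
curves over $\F_p$ with trace $t_i$ and endomorphism ring $\Z[\pi]$. By
\eqref{siegel}, its members have at least $p^{1/3+\eps/3}$ distinct $j$-invariants.
On the $2$-torsion of all these curves Frobenius has order $3$ if $t$ is odd, and
order $2$ if $t$ is even. Fix a permutation $\sigma$ of that order.

The set $\mathcal E_1$ gives a set $\Sigma\subset V_\sigma$ of at least
$p^{1/3+\eps/3}$ non-proportional vectors. Each curve in $\mathcal E_2$ has a
rational point of order $7$. It thus gives a surface $A_\varphi$ over $\F_p$ of
trace $2t_2$, which we mark so that Frobenius acts by $\sigma$. By
Lemma~\ref{seven} and Proposition~\ref{finite}, we obtain at least $p^{1/3+\eps/4}$
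non-proportional cubic forms on $V_\sigma$. They have distinct zeros and lie on a
curve of bounded degree. Corollary~\ref{signs}(a) provides $e\in\Sigma$ and
$A=A_\varphi$ for which the right side of \eqref{criterion} holds. The resulting
quartic has $p+1-t_1-2t_2=N$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Assume (a). The cover $C\to C/\iota$ is ramified, so $E'=\Jac(C/\iota)$ embeds in
$\Jac(C)$ and inherits twice its principal polarization. The polarization induced
on the complementary surface $A'$ then has kernel $E'\cap A'=E'[2]$. This gives (b).

Assume (b), with polarization $\psi$ on $A'$ and Frobenius permutation $\sigma$.
Apply \eqref{siegel} with $\mathcal O=\Z[(\pi-1)/2]$ if $E'[2]$ is rational, and with
$\mathcal O=\Z[\pi]$ otherwise. Putting $\delta=\eps/200$, we get at least
$p^{1/2-\delta}$ non-proportional vectors $e\in V_\sigma$ with $E_e\sim E$.

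Let $K$ be the Frobenius field of $A$, let $K^+$ be its real subfield, and let
$\pi_A\in K$ be the Frobenius. By \cite{De,Ho}, the pair $(A',\psi)$ corresponds to a
$\Z[\pi_A,\bar\pi_A]$-lattice $L\subset K$ with an alternating form
$\operatorname{Tr}(\xi x\bar y)$. Let $\mathfrak a$ be an ideal of $\mathcal O_K$
prime to $2p\,[\mathcal O_K:\Z[\pi_A,\bar\pi_A]]$. Multiply $L$ by
$\mathfrak a/\bar{\mathfrak a}$ at the primes dividing the norm of $\mathfrak a$, and
leave it unchanged elsewhere. The same form is unimodular on the new lattice at all
odd primes. We thus obtain a surface isogenous to $A$, with a polarization whose
kernel is isomorphic to $\ker\psi$.

This operation multiplies the ideal class of $\mathcal O_KL$ by that of
$\mathfrak a/\bar{\mathfrak a}$. By the ambiguous class number formula, it yields at
least $2^{-w}h_K/h_{K^+}$ non-isomorphic surfaces, where $w$ is the number of places
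ramified in $K/K^+$. The Brauer--Siegel theorem and the inequality
$d_{K^+}^2\le d_K$ between discriminants show that this number is at least
$d_K^{1/4-o(1)}\ge p^{\eps/5}$.

None of these surfaces has a vanishing cubic form. Otherwise, by
Lemma~\ref{cubic}, it would geometrically be a polarized product of type $(1,2)$.
The principally polarized factor of such a product is unique, so it would be
defined over $\F_p$, whereas $A$ is simple. A polarized abelian surface over $\F$ has
an automorphism group of bounded order, and hence a bounded number of forms over
$\F_p$. Proposition~\ref{finite} therefore gives $\gg p^{\eps/5}$ non-proportional
cubic forms on $V_\sigma$ with distinct zeros, which is more than $p^{20\delta}$. By
Corollary~\ref{signs}(b) and \eqref{criterion}, one of the threefolds $X_e$ is the
Jacobian of a quartic over $\F_p$. As in the proof of Proposition~\ref{finite}, the
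automorphism $(1,-1)$ comes from an involution of this quartic, and (a) follows.
\end{proof}

\section{The ends of the Weil interval}

An isogeny class of elliptic curves at distance $x\ge1$ from an end of the Hasse
interval has $(x\sqrt p)^{1/2+o(1)}$ members. The exponent $1/6$ in
Theorem~\ref{main} marks the point where this number reaches $p^{1/3}$. If
Corollary~\ref{signs}(a) held with an exponent $\vartheta\ge1/4$ in place of $1/3$,
the proof would give the exponent $2\vartheta-1/2$. If it held with some
$\vartheta<1/4$, the proof would give every $N$ with $|N-p-1|\le6\sqrt p-45$. We have
not been able to lower the exponent $1/3$.

The restriction to prime fields enters through Section~2, where all derivatives
have order less than the characteristic. Proposition~\ref{key} is false over
$\F_{p^2}$, as one sees by taking $S=\F_p$ and $B=\{T+b:b\in\F_p\}$. Finally, because
we use Siegel's theorem, our lower bounds for $p$ are not effective.

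\end{document}
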